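\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-radial fronts in doubly nonlinear equations]{Sharp travelling-wave behaviour of non-radial solutions to doubly nonlinear reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t=\Delta_pu^m+h(u)$ in the whole slow diffusion regime, $p>1$, $m(p-1)>1$, with a monostable, bistable or combustion reaction. We prove that every spreading solution with a bounded, compactly supported initial datum converges uniformly to the finite travelling wave, placed in the direction $\theta$ at the distance $c^*t-(N-1)c_\#\log t+s^\infty(\theta)$. No symmetry is assumed. This confirms a conjecture of Du, G\'arriz and Quir\'os, who treated radial data.

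The function $s^\infty$, which was expected to be Lipschitz, is $C^{1,\beta}$ for all $\beta<1$. The free boundary approaches its asymptotic position at the rate $(\log t)/t$, and this rate is exact for every solution. Up to additive constants, the functions $s^\infty$ that occur are dense among the continuous functions on the sphere. In particular, solutions need not become spherical around any centre.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the position of the free boundary and the shape, for large times, of solutions to
\begin{equation}\label{eq:main}
u_t=\Delta_pu^m+h(u)\quad\text{in }\R^N\times\R_+,\qquad u(\cdot,0)=u_0,
\end{equation}
where $N\ge2$, $\Delta_pv=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$, and $u_0\ge0$ is bounded and has compact support. Our standing hypotheses are those of~\cite{DGQ}. The reaction $h\in C^1([0,\infty))$ satisfies, for some $a\in[0,1)$,
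\begin{equation}\label{eq:reaction}
\begin{gathered}
h(0)=0,\qquad h\le0\text{ in }[0,a],\qquad h>0\text{ in }(a,1),\qquad h<0\text{ in }(1,\infty),\\
h'(1)<0,\qquad \int_0^1h(u)u^{m-1}\,\mathrm du>0,
\end{gathered}
\end{equation}
and the exponents lie in the slow diffusion regime,
\begin{equation}\label{eq:SDR}\tag{SDR}
p>1,\qquad m(p-1)>1.
\end{equation}
A solution \emph{spreads} if it tends to $1$ locally uniformly as $t\to\infty$.

Under these hypotheses there is a travelling wave $U(x-c^*t)$ whose profile is supported in $(-\infty,0]$. Its speed was identified as the spreading speed in~\cite{AV,Audrito} for concave monostable and for bistable reactions. For the porous medium equation, $p=2$, convergence to this wave was obtained in dimension one in~\cite{Biro,Garriz}. In higher dimensions it was obtained, for radial data and the logistic reaction, by Du, Quir\'os and Zhou~\cite{DQZ}, who found a logarithmic correction in the position of the front.

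The closest precedent is due to Du, G\'arriz and Quir\'os~\cite{DGQ}. For $p\ge2$ and \emph{radial} data they prove that spreading solutions approach
$$
U\big(|x|-c^*t+(N-1)c_\#\log t-r_0\big)
$$
for some constant $r_0$. For other data they locate the front up to a bounded error. After their Corollary~2.1 they formulate two expectations. The first is that convergence holds without symmetry, with $r_0$ replaced by a Lipschitz function of $x/|x|$. The second is that the front does not in general approach a sphere, whatever its centre. We prove both in the whole range~\eqref{eq:SDR}, with more regularity and with the optimal rate of convergence. All of this seems to be new even for the porous medium equation with logistic reaction. (We quote the preprint version of~\cite{DGQ}. The abstract of the journal version also restricts convergence to radial data, but does not mention the condition $p\ge2$. We therefore claim no priority for radial convergence when $p<2$.)

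In the semilinear case, $m=1$, $p=2$, convergence with a Lipschitz angular shift was proved by Roquejoffre, Rossi and Roussier-Michon~\cite{RRR} for the Fisher-KPP reaction, and by Roquejoffre and Roussier-Michon~\cite{RR} for bistable ones. These theorems give no rate, and~\cite{RR} asks whether the shift is more regular. Nearly spherical bistable fronts, and their failure to become spherical, were studied in~\cite{Yagisita,Roussier}; see also~\cite{Rossi}.

The proofs in~\cite{RRR,RR} differentiate the equation in the angular variables and use parabolic regularity. Here we have a free boundary, and an operator that degenerates or blows up where the gradient vanishes. Moreover, if $p<2$ the wave approaches $1$ only like a power. We rely instead on comparison and on one local energy estimate. The main new tool is a family of non-radial sub- and supersolutions, defined by prescribing the slope at each level. They show that the deviation of the front from a sphere solves the heat equation on the sphere up to a small error.

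Several ingredients are borrowed. The reflection argument is Alexandrov's, as used in~\cite{Jones,CVW}. The amplitude factor in our barriers is the version in~\cite{Biro,Garriz,DGQ} of an idea of Fife and McLeod~\cite{FM}. The iteration in Subsection~\ref{ss:shape} is a quantitative form of Chen's squeezing method~\cite{Chen}. Finding the curvature term in the speed from a solvability condition is classical in the asymptotic analysis of fronts.

\section{Preliminaries and main results}

\subsection{Well-posedness}
Solutions, subsolutions and supersolutions are bounded, nonnegative, continuous for $t>0$, and have $\nabla u^m\in L^p_{\rm loc}$. They satisfy the equation, or the corresponding inequality, in the sense of distributions. We use the standard theory recalled in~\cite[Subsection~2.1]{DGQ}; see also~\cite{AL}. Problem~\eqref{eq:main} has a unique solution, and its support is compact at each time. A subsolution that is below a supersolution on the parabolic boundary stays below it. This comparison principle will be applied in $\R^N$, in half-spaces and in the exterior of a ball.

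\subsection{Travelling waves}
\noindent\emph{Notation. } We put $\alpha=1/(p-1)$, $p'=1+\alpha$, $\mu=m(p-1)$ and $\mathcal Lu=u_t-\Delta_pu^m-h(u)$. The unit sphere is $\Sp$, and $\theta=x/|x|$. Functions on $\Sp$ are extended as homogeneous functions of degree $0$.

\medskip
We need the following facts; see~\cite[Subsection~2.2]{DGQ} and~\cite{AV,Audrito,GarrizTW}. There are $c=c^*>0$ and $U\in C(\R)$ such that $U=0$ in $[0,\infty)$, $U(-\infty)=1$, and $0<U<1$, $U'<0$ in $(-\infty,0)$. The flux $\phi=|(U^m)'|^{p-1}$ satisfies
\begin{equation}\label{eq:wave}
\phi'=cU'+h(U)\ \text{ in }(-\infty,0),\qquad \phi(-\infty)=0,\qquad\lim_{\xi\to0^-}\phi/U=c.
\end{equation}
For $\xi<0$ we define
$$
A=\frac{\phi}{|U'|},\qquad B=\frac{\phi'}{|U'|}=\frac{h(U)}{|U'|}-c,\qquad E=\phi^{p'}\exp\Big(\alpha c\int_{-1}^\xi\frac1A\Big).
$$
We also set
\begin{equation}\label{eq:D}
D=\frac{\int_{-\infty}^0E}{\int_{-\infty}^0E/A}>0,\qquad c_\#=\frac Dc,\qquad k=(N-1)c_\#.
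\end{equation}
The integrals converge by Lemma~\ref{lem:corrector}. For example, if $m=p=2$ and $h(u)=u(1-u)$, then $c=1$, $U=(1-e^{\xi/2})_+$, $A=2U$, $E$ is a multiple of $U(1-U)^3$, and $c_\#=1/2$.

\subsection{Convergence to travelling waves}

\begin{Theorem}\label{thm:main}
Assume~\eqref{eq:reaction} and~\eqref{eq:SDR}. Let $u$ be a spreading solution of~\eqref{eq:main} with a bounded, compactly supported initial datum. There are a function $s^\infty$, which belongs to $C^{1,\beta}(\Sp)$ for every $\beta\in(0,1)$, and a constant $C$ such that the following holds for all large $t$.
\begin{itemize}
\item[\rm(i)] The positivity set of $u(\cdot,t)$ is $\{r\theta:0\le r<\eta(\theta,t)\}$, where $\eta(\cdot,t)$ is Lipschitz and
$$
\sup_{\theta\in\Sp}\big|\eta(\theta,t)-c^*t+k\log t-s^\infty(\theta)\big|\le C\,\frac{\log t}t.
$$
\item[\rm(ii)] If $z=|x|-c^*t+k\log t-s^\infty(x/|x|)$, then for all $x\ne0$
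$$
\Big(1-\frac Ct\Big)U\Big(z+C\frac{\log t}t\Big)\le u(x,t)\le\Big(1+\frac Ct\Big)U\Big(z-C\frac{\log t}t\Big).
$$
In particular, $\sup_x|u(x,t)-U(z)|\to0$ as $t\to\infty$.
\item[\rm(iii)] The rate in {\rm(i)} cannot be improved for any solution, because
$$
\frac1{|\Sp|}\int_\Sp\big(\eta(\cdot,t)-s^\infty\big)=c^*t-k\log t+\frac{k^2}{c^*}\frac{\log t}t+O\Big(\frac1t\Big).
$$
\end{itemize}
\end{Theorem}

For radial data $s^\infty$ is constant. We then recover~\cite[Theorem~2.4]{DGQ}, with one more term in the expansion of $\eta$. In particular, for $p\ge2$ our $c_\#$ is the constant defined there through waves with convection. By (ii), each level set $\{u=l\}$, $0<l<1$, lies in $\{|z-U^{-1}(l)|\le C_l(\log t)/t\}$.

Next we show that, up to constants, the shift can be prescribed to any accuracy.

\begin{Theorem}\label{thm:dense}
Assume~\eqref{eq:reaction} and~\eqref{eq:SDR}. Given $g\in C(\Sp)$ and $\eps>0$, there is a spreading solution with a continuous, compactly supported initial datum such that $\|s^\infty-g-s_0\|_\infty\le\eps$ for some constant $s_0$.
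\end{Theorem}

\begin{Corollary}\label{cor:balls}
For every $M>0$ there is a spreading solution with the following property. If $l\in[0,1)$ and $t$ is large, any two balls such that $B_1\subset\{u(\cdot,t)>l\}\subset B_2$ have radii that differ by at least $M$.
\end{Corollary}

\noindent\emph{Remark. } We do not know whether $s^\infty\in C^2(\Sp)$.

\medskip
Let us describe the idea. Formally, the normal velocity of the front is $c$ minus $D$ times the sum of its principal curvatures. For large $t$ let
$$
R(t)=ct-k\log t+\frac{k^2}c\frac{\log t}t,\qquad \tau(t)=D\int_t^\infty R^{-2}\asymp\frac1t.
$$
Then
\begin{equation}\label{eq:R}
R'=c-\frac{D(N-1)}R+O(t^{-2}).
\end{equation}
Thus $\Sigma=\eta-R$ should solve $\Sigma_t=DR^{-2}\Delta_\Sp\Sigma+O(t^{-2})$. Writing $\Hh_\vartheta=e^{\vartheta\Delta_\Sp}$, what we will prove is
\begin{equation}\label{eq:key}
\big\|\Sigma(t)-\Hh_{\tau(T)-\tau(t)}\Sigma(T)\big\|_\infty\le\frac CT\qquad\text{for all }t\ge T,\ T\text{ large}.
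\end{equation}
We will combine this with the standard estimates, valid for $0<\vartheta\le1$ and $j\ge1$,
\begin{equation}\label{eq:heat}
\begin{gathered}
\|\nabla^j_\Sp\Hh_\vartheta g\|_\infty\le C\vartheta^{-j/2}\min\{\|g\|_\infty,\vartheta^{1/2}\operatorname{Lip}g\},\\
\|\Hh_\vartheta g-g\|_\infty\le C\vartheta^{1/2}\operatorname{Lip}g.
\end{gathered}
\end{equation}

\noindent\emph{Notation. } A constant is \emph{structural} if it depends only on $m,p,h$ and $N$. We write $C_0$ and $d_0$ for large and small positive structural constants, which may change from line to line.

\section{ODE analysis}

\subsection{The ends of the wavefront}
Let $y=1-U$ and $\jx=1+|\xi|$. We put $\Lambda(\xi)=1$ if $p\ge2$. If $p<2$ we put $\Lambda(\xi)=\jx$ and $\kappa=p/(2-p)>1$. The behaviour of $\phi$ below is essentially known~\cite{AV,DGQ}. We include a proof because we also need information on $B$.

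\begin{Lemma}\label{lem:ends}
{\rm(a)} As $\xi\to0^-$ we have $U/|U'|\to0$, $A\to0$ and $B\to-c$.

\noindent{\rm(b)} As $\xi\to-\infty$,
$$
\phi^{p'}\asymp y^{\max\{p,2\}},\qquad \frac y{|U'|}\asymp B+c\asymp\Lambda,\qquad\liminf\frac{yB}\phi\ge\min\Big\{1,\frac2{p'}\Big\}.
$$
Moreover, $y\asymp|\xi|^{-\kappa}$ if $p<2$, and $y$ decays exponentially if $p\ge2$.
\end{Lemma}

\begin{proof}
(a) We have $|U'|=\phi^\alpha/(mU^{m-1})$ and $\phi\sim cU$. Hence $U/|U'|\asymp U^{m-\alpha}\to0$, which gives the three limits.

(b) We take $y$ as independent variable and let $H(y)=mU^{m-1}h(U)$, so that $H(0)=0<\dot H(0)$. Then
$$
\dot\phi=B=H\phi^{-\alpha}-c,\qquad\frac{\mathrm d}{\mathrm dy}\phi^{p'}=p'(H-c\phi^\alpha),
$$
whence $\phi^{p'}\le C_0y^2$. If $p<2$, this gives $\phi^\alpha=o(y)$. Therefore $\phi^{p'}\sim p'\dot H(0)y^2/2$ and $yB/\phi\to2/p'$.

Let $p\ge2$. The function $v=yB/\phi=y\dot\phi/\phi$ satisfies
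$$
y\dot v=v(1+\nu-p'v)+\frac{cy}\phi(\nu-\alpha v),\qquad \nu:=y\dot H/H\to1.
$$
Fix $v_0\in(0,1)$. For small $y$ we have $\dot v>0$ wherever $v=v_0$. So if $v<v_0$ at some small $y_1$, then $v<v_0$ in $(0,y_1)$, and $\phi/y^{v_0}$ is bounded below there. This contradicts $\phi^{p'}\le C_0y^2$. Hence $\liminf v\ge1$. In particular $B>0$ for small $y$, so $\phi^\alpha\le C_0y$.

In the region $\{\phi\le(\eps y)^{p-1}\}$, with $\eps$ and $y$ small, we have $\dot\phi\ge2$, which exceeds the slope of the boundary. If the orbit were in this region at $y_1$, it would be there for all $y<y_1$. This would give $\phi(y_1)\ge2y_1$, which is absurd. Thus $\phi^\alpha\asymp y$.

In both cases $y'=|U'|\asymp\phi^\alpha\asymp y^{\max\{1,2/p\}}$, and the remaining assertions follow by integration.
\end{proof}

\subsection{A weight and a corrector}
If $p\ge2$, let $n=3$ and $\gamma=1$. If $p<2$, fix $n\in(2,3]$ with $n<2\kappa$, and let $\gamma=n/\kappa$. In both cases $\gamma<2$. We define the decreasing weight $W$ and the function $\mathcal W$ by
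$$
W=y^{-\gamma}\ge1,\qquad \mathcal W=BW+\frac A{p'}W'=W\Big(B-\frac\gamma{p'}\frac\phi y\Big).
$$
By Lemma~\ref{lem:ends}, in $(-\infty,0)$ we have
\begin{equation}\label{eq:global}
\begin{gathered}
A\le C_0\Lambda^2,\qquad|B|\le C_0\Lambda,\qquad|\mathcal W|\le C_0\Lambda W,\\
\jx^n\le C_0W,\qquad\int_\xi^0W\le C_0\Lambda W.
\end{gathered}
\end{equation}
There is also a structural $L$ such that, for $\xi\le-L$,
\begin{equation}\label{eq:tail}
B>0,\quad B+c\asymp\Lambda,\quad \mathcal W\ge d_0BW,\quad|W'|\asymp W/\Lambda,\quad A\le C_0\Lambda B.
\end{equation}
Let $\lambda=|h'(1)|/8$. We increase $L$ and choose $\bar q\in(0,1/2)$ so that $U(-L)\ge1/2$ and $h'\le-4\lambda$ in $[(1-\bar q)U(-L),1+\bar q]$. We also require that $f^\mu,f^{1-\mu}\in[1/2,2]$ whenever $|f-1|\le\bar q$.

\begin{Lemma}\label{lem:corrector}
The integrals in~\eqref{eq:D} converge. There is $\psi\in C^1(-\infty,0)$ such that
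\begin{equation}\label{eq:psi}
\frac A{p'}\psi'+\Big(B+\frac cp\Big)\psi=D-A,\qquad|\psi|\le C_0\Lambda,\qquad|A\psi'|\le C_0\Lambda^2.
\end{equation}
\end{Lemma}

\begin{proof}
We have $AE'=p'(B+c/p)E$. Near $0$, $B+c/p\to-c/p'$. Thus $E/A\le-C_0E'$ there, and $\int_\xi^0(E+E/A)\le C_0E(\xi)$.

For $\xi\le-L$ we have $E/A\le C_0E'$, so $\int_{-\infty}^\xi E/A\le C_0E(\xi)$. Moreover, for $s<\xi\le-L$,
$$
E(s)/E(\xi)\le(\phi(s)/\phi(\xi))^{p'}\le C_0(y(s)/y(\xi))^2,
$$
which gives $\int_{-\infty}^\xi E\le C_0\Lambda E(\xi)$. By the definition of $D$ we may set
$$
\psi=\frac{p'}E\int_{-\infty}^\xi(D-A)\frac EA=-\frac{p'}E\int_\xi^0(D-A)\frac EA.
$$
This function solves the equation and satisfies the first bound. The second bound then follows from the equation.
\end{proof}

\section{Sub- and supersolutions}

Throughout this section the upper signs refer to supersolutions and the lower signs to subsolutions.

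\subsection{Prescribing the level sets}
Let $X(\xi,x,t)$, $\xi\le0$, be homogeneous of degree $0$ in $x$, with $J:=X_\xi>0$. Let $Z=J^{-p}$. We define $\xi(x,t)$ and $w$ by
\begin{equation}\label{eq:ansatz}
|x|=X(\xi,x,t),\qquad w(x,t)=f(t)U(\xi),\qquad f=1\pm q(t),
\end{equation}
and put $w=0$ for $|x|\ge X(0,x,t)$. Derivatives of $X$, $J$ and $Z$ in $x$ and $t$ are taken with $\xi$ fixed. Let $P=\theta-\nabla X$ and $Q=\operatorname{div}(|P|^{p-2}P)$. Since $|P|^2=1+|\nabla X|^2$, if $|x|^{-1}+|\nabla X|+|D^2X|=O(1/t)$, then
\begin{equation}\label{eq:PQ}
1\le|P|^p=1+O(t^{-2}),\qquad Q=\frac{N-1}{|x|}-\Delta X+O(t^{-2}).
\end{equation}

\begin{Lemma}\label{lem:identity}
Where $\xi<0$ we have $\mathcal Lw=f^\mu|U'|(\cM_1+\cM_2+\cM_3)+\mathcal E$, with
\begin{align*}
\cM_1&=f^{1-\mu}Z^{1/p}X_t-c,\\
\cM_2&=|P|^p\Big(B(Z-1)+\frac A{p'}Z_\xi\Big)+B(|P|^p-1),\\
\cM_3&=AZ^{1/p'}Q+2(p-1)AZ|P|^{p-2}\nabla X\cdot\nabla J,\\
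\mathcal E&=f'U+f^\mu h(U)-h(fU).
\end{align*}
If $0\le q\le\bar q$ and $|q'|\le\lambda q$, then
\begin{equation}\label{eq:E}
\pm\mathcal E\ge\lambda q\ \text{ if }U(-L)\le U\le1,\qquad|\mathcal E|\le C_0q|U'|\ \text{ if }-L\le\xi<0.
\end{equation}
\end{Lemma}

\begin{proof}
The vector $|\nabla w^m|^{p-2}\nabla w^m$ equals $-f^\mu\phi(\xi)|\nabla\xi|^{p-2}\nabla\xi$. Since $h(U)=(B+c)|U'|$,
$$
\mathcal Lw=f^\mu|U'|\big(-f^{1-\mu}\xi_t-c+B(|\nabla\xi|^p-1)+A\Delta_p\xi\big)+\mathcal E.
$$
Now $\xi_t=-X_t/J$, $\nabla\xi=P/J$ and $P_\xi=-\nabla J$. Therefore
$$
\Delta_p\xi=J^{1-p}Q+(1-p)J^{-p-1}J_\xi|P|^p-2(p-1)J^{-p}|P|^{p-2}P\cdot\nabla J.
$$
The identity follows, because $\theta\cdot\nabla J=0$.

By the mean value theorem, $\pm\mathcal E=q'U\pm(f^\mu-1)h(U)-qUh'(\tilde u)$ for some $\tilde u$ between $U$ and $fU$. This is at least $3\lambda qU$ if $U(-L)\le U\le1$. It is always $O(qU)$, and $U\le C_0|U'|$ in $[-L,0)$.
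\end{proof}

We write $\cM=\cM_1+\cM_2+\cM_3$. In our constructions $Z$ is bounded near $\xi=0$, so the flux of $w$ vanishes continuously at the free boundary. Hence the pointwise inequality $\pm\mathcal Lw\ge0$ in $\{w>0\}$ implies the weak one.

\subsection{Barriers for all large times}

\begin{Proposition}\label{prop:barrier}
Given $M>0$, there are $C$ and $T_0$ with the following property. Let $T\ge T_0$, $q_0\in[0,\bar q]$ and $\|g\|_\infty+\operatorname{Lip}g\le M$, and put $q(t)=q_0e^{-\lambda(t-T)}$. Then there are a supersolution $w^+$ and a subsolution $w^-$ in $\R^N\times[T,\infty)$ such that:
\begin{itemize}
\item[\rm(a)] $\{w^\pm(\cdot,t)>0\}=\{|x|<\rho^\pm(\theta,t)\}$, where
$$
\big|\rho^\pm-R(t)-\Hh_{\tau(T)-\tau(t)}g\big|\le C(q_0+1/T).
$$
\item[\rm(b)] $\pm w^\pm(x,T)\ge\pm(1\pm q_0)U(|x|-R(T)-g(\theta))$.
\item[\rm(c)] In the ball $|x|\le R(t)-Ct^{2/n}$ the functions $w^\pm(\cdot,t)$ equal their maximum values. These are $1+q$ and $(1-q)(1-\delta^{1/\gamma})$ respectively, where $0<\delta(t)=O(t^{-2})$ as $t\to\infty$.
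\end{itemize}
\end{Proposition}

\begin{proof}
We will choose, in this order, two large structural constants $\ell_0$ and $K_1$, a large constant $K$, and $T_0\ge\ell_0^2$. Until the last step, $C$ is independent of $K$ and $T$. The symbol $o(1)$ denotes quantities that tend to $0$ uniformly as $T\to\infty$.

\smallskip\noindent\emph{Step 1. Construction.} Let
$$
\ell(t)=(\ell_0^2+t-T)^{1/2},\qquad\delta(t)=K\big(t^{-1}\ell^{-n}+t^{-2}\big).
$$
Then $\ell^2\le t$ and $0<-\delta'\le3\delta/\ell^2$. Since $n>2$, also $\int_T^\infty\delta\le CK/T$. Let
$$
\sigma=\Hh_{T^{-2}+\tau(T)-\tau(t)}g,\qquad\varsigma=R^{-2}\Delta_\Sp\sigma,\qquad\cK_0=\frac{N-1}R-\varsigma,
$$
so that $\sigma_t=D\varsigma$. We have $T^{-2}+\tau(T)-\tau(t)\ge\ell^2/(Ct^2)$. So for $|x|\asymp t$, \eqref{eq:heat} gives
\begin{equation}\label{eq:sigma}
|\nabla\sigma|\le\frac Ct,\quad|D^2\sigma|+|\varsigma|\le\frac C{t\ell},\quad|\nabla\varsigma|\le\frac C{t\ell^2},\quad|D^2\varsigma|+|\varsigma_t|\le\frac C{t\ell^3}.
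\end{equation}
Let $\chi$ be smooth and nonincreasing, equal to $1$ in $[0,1]$ and to $0$ in $[2,\infty)$. We use~\eqref{eq:ansatz} with $X=\rho^\pm+Y$, where
\begin{gather*}
\rho^\pm=R+\sigma\pm\Big(\frac KT+K_1\int_T^t(\delta+q)\Big),\qquad Y=\int_0^\xi Z^{-1/p},\\
Z=1\pm\delta W+\psi\cK,\qquad\cK=\chi(4\delta W)\frac{N-1}R-\chi(\ell^{-n}W)\,\varsigma.
\end{gather*}
For the upper sign $\xi$ ranges over $(-\infty,0]$. For the lower sign we keep only those $\xi$ with $\delta W<1$. Note that $|\rho^\pm-R|\le C$ if $T$ is large.

We distinguish the region $\mathcal I=\{\delta W\le1/2\}$ from the region $\mathcal O=\{\delta W>1/2\}$. By~\eqref{eq:global}, and since $\delta\ge t^{-2}$,
\begin{equation}\label{eq:thin}
\Lambda\le\jx\le Ct^{2/n}(\delta W)^{1/n}=o(1)\,t\,(\delta W)^{1/n}.
\end{equation}
In $\mathcal I$ we thus have $|\psi\cK|\le C\Lambda/t=o(1)$, and $1/4\le Z\le2$. The second cut-off is supported where $\delta W\le2\delta\ell^n=o(1)$. Hence in $\mathcal O$ we have $\cK=0$, $\xi\le-L$ and $|Z_\xi|\asymp\delta W/\Lambda$. If $\ell_0$ is large, both cut-offs equal $1$ in $[-L,0]$.

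Taking $Z$ as variable of integration in $\mathcal O$, we obtain from~\eqref{eq:thin} that
\begin{equation}\label{eq:width}
|Y|\le Ct^{2/n}.
\end{equation}
Indeed, for the lower sign the contribution of $\mathcal O$ is at most $C\int_0^1\Lambda Z^{-1/p}\,\mathrm dZ$. For the upper sign it is at most $C\int_1^\infty\Lambda Z^{-1-1/p}\,\mathrm dZ$, and either $\Lambda=1$ or $1/n<1/p$. In particular $|x|\asymp t$ in both regions.

The function $Z$ depends on $x$ only where $W\le2\ell^n$, and there $\jx\le C\ell$. With $\xi_\ell=\min\{\jx,\ell\}$, we deduce from~\eqref{eq:sigma} that
\begin{equation}\label{eq:angular}
|\nabla J|\le\frac{C\Lambda}{t\ell^2},\qquad|\nabla Y|\le\frac{C\xi_\ell^2}{t\ell^2},\qquad|D^2Y|\le\frac{C\xi_\ell^2}{t\ell^3}.
\end{equation}
Hence~\eqref{eq:PQ} applies.

\smallskip\noindent\emph{Step 2. The plateau.} By~\eqref{eq:width}, the construction leaves out a region around the origin. There we extend $w^\pm$ continuously by $w^+=f$ and $w^-=fv$, where $v=1-\delta^{1/\gamma}$. The modulus of the flux is $f^\mu\phi Z^{1/p'}|P|^{p-1}$, and it tends to $0$ at the boundary of this region. For $w^-$ this is because $Z\to0$. For $w^+$ it is because $\phi^{p'}Z\le Cy^{2-\gamma}\to0$. So this boundary contributes nothing to the weak formulation.

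In the plateau, \eqref{eq:E} gives $\mathcal Lw^+\ge0$ and $\mathcal Lw^-\le fv'-f^\mu h(v)$. The last quantity is negative for $\ell_0$ large, since $v'\le3(1-v)/(\gamma\ell_0^2)$ and $h(v)\ge4\lambda(1-v)$.

\smallskip\noindent\emph{Step 3. The time derivative.} Below, $\eps_1$ stands for any quantity of the form $C_0\ell_0^{-2}+C/K+o(1)$. Our choices make it as small as we wish. We have
$$
|\cK_t|\le C\big(t^{-2}+t^{-1}\ell^{-3}+t^{-1}\mathbf 1_{\{1/4\le\delta W\le1/2\}}\big).
$$
Together with~\eqref{eq:thin} and $\Lambda\le CW$, this yields $|Z_t|\le\eps_1\delta W$. Thus $|Y_t|\le\eps_1\int_\xi^0Z^{-1-1/p}\delta W$. The part of this integral in $\mathcal I$ is estimated by~\eqref{eq:global}. The part in $\mathcal O$ is at most
$$
C_0\Lambda(\xi)\int Z^{-1-1/p}|Z_\xi|\le C_0\Lambda(1+Z^{-1/p}).
$$
Therefore
\begin{equation}\label{eq:Yt}
Z^{1/p}|Y_t|\le\eps_1\delta\Lambda W\ \text{ in }\mathcal I,\qquad Z^{1/p}|Y_t|\le\eps_1\Lambda(\delta W)^{1/p}\ \text{ in }\mathcal O.
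\end{equation}
Moreover, by~\eqref{eq:R},
$$
X_t=c-D\cK_0+O(t^{-2})\pm K_1(\delta+q)+Y_t.
$$

\smallskip\noindent\emph{Step 4. The region $\mathcal I$.} We write $\simeq$ for equality up to an error bounded by $\eps_1\delta\Lambda W$. The following five quantities are $\simeq0$:
\begin{equation}\label{eq:negl}
\frac{\Lambda^2\jx}{t^2},\qquad\frac\Lambda t\,\delta\Lambda W,\qquad\frac{\Lambda^2}t\mathbf 1_{\{\delta W\ge1/4\}},\qquad\frac{\Lambda^2}{t\ell}\mathbf 1_{\{W\ge\ell^n\}},\qquad\frac{\Lambda^2\xi_\ell^2}{t\ell^3}.
\end{equation}
For the first we use $\Lambda\jx\le CW$, and for the next two $\Lambda/t=o(1)$. For the fourth we use $\Lambda\le CW^{1/n}\le CW\ell^{1-n}$. For the last one we use $\Lambda\xi_\ell^2\le\jx^n\ell^{3-n}\le CW\ell^{3-n}$.

The cut-offs produce errors of the third and fourth types, since by~\eqref{eq:tail}
\begin{equation}\label{eq:cut}
|\cK-\cK_0|+\Lambda|\cK_\xi|\le\frac Ct\mathbf 1_{\{\delta W\ge1/4\}}+\frac C{t\ell}\mathbf 1_{\{W\ge\ell^n\}}.
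\end{equation}
We will also use the expansions
\begin{align*}
Z^{1/p}&=(1\pm\delta W)^{1/p}+\frac{\psi\cK}p+O\Big(\frac\Lambda t\delta W+\frac{\Lambda^2}{t^2}\Big),\\
Z^{1/p'}&=1+O\Big(\delta W+\frac\Lambda t\Big),\qquad Q=\cK_0+O\Big(\frac\jx{t^2}+\frac{\xi_\ell^2}{t\ell^3}\Big).
\end{align*}
The last one follows from~\eqref{eq:PQ}, \eqref{eq:angular} and $\big||x|-R\big|\le C\jx$. Inserting them in Lemma~\ref{lem:identity}, and using~\eqref{eq:global} and \eqref{eq:angular}--\eqref{eq:cut}, we get
\begin{align*}
\cM_1&\simeq c\big((1\pm\delta W)^{1/p}-1\big)+\frac cp\psi\cK-D\cK_0\pm f^{1-\mu}Z^{1/p}K_1(\delta+q)+O(q),\\
\cM_2&\simeq\pm\delta\mathcal W+\Big(B\psi+\frac A{p'}\psi'\Big)\cK,\\
\cM_3&\simeq A\cK_0,
\end{align*}
where $|O(q)|\le C_0q$. By~\eqref{eq:psi}, the terms containing $\cK$ and $\cK_0$ add up to $(D-A)(\cK-\cK_0)\simeq0$. Hence
$$
\pm\cM\ge d_0\delta W+\delta\mathcal W+\frac{K_1}8(\delta+q)-C_0q-\eps_1\delta\Lambda W.
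$$
If $\xi\le-L$, the first two terms add up to at least $d_0\delta\Lambda W$, by~\eqref{eq:tail}. If $\xi\ge-L$, then $\mathcal W$ and $\Lambda W$ are bounded by a structural constant. Using also~\eqref{eq:E}, we conclude that $\pm\mathcal Lw^\pm\ge0$ in $\mathcal I$ if $\eps_1$ is small and $K_1$ is large.

\smallskip\noindent\emph{Step 5. The region $\mathcal O$.} Here $Z=1\pm\delta W\le3\delta W$, $\nabla J=0$ and $Q=O(1/t)$. The term $\pm K_1q$ in $X_t$ absorbs the effect of the factor $f^{1-\mu}$. By~\eqref{eq:tail}, \eqref{eq:Yt} and $|P|\ge1$,
$$
\pm\cM\ge d_0(\delta W)^{1/p}+d_0B\delta W-\eps_1\Lambda(\delta W)^{1/p}-\frac Ct\big(Z^{1/p}+\Lambda+\Lambda BZ^{1/p'}\big).
$$
We have $\Lambda Z^{1/p'}/t=o(1)\delta W$. This is clear if $p\ge2$. If $p<2$ it follows from~\eqref{eq:thin}, since $1/n+1/p'<1$. On the other hand, $(\delta W)^{1/p}+B\delta W\ge d_0\Lambda(\delta W)^{1/p}$. So the two positive terms dominate all the others. By~\eqref{eq:E}, $\pm\mathcal Lw^\pm\ge0$ in $\mathcal O$.

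\smallskip\noindent\emph{Step 6. Conclusion.} Property (a) follows from~\eqref{eq:heat} and the bound for $\int\delta$, and (c) from~\eqref{eq:width}. If $K$ is large, at $t=T$ we have $\pm(\rho^\pm-R-g)\ge0$ and
$$
\delta W\ge K\ell_0^{-n}W/T\ge|\psi\cK|.
$$
Thus $\pm(Z-1)\ge0$, and hence $\pm(X-R-g-\xi)\ge0$. Since $U$ is nonincreasing, this gives (b).
\end{proof}

\subsection{Barriers for bounded time intervals}
The linearization of $\cM$ in one space dimension involves the operator
$$
\mathcal A=(p-1)A\,\partial_\xi^2+(c+pB)\,\partial_\xi.
$$
We need a subsolution of $\partial_s-\mathcal A$ whose support grows until it contains the degenerate point $\xi=0$.

\begin{Lemma}\label{lem:bump}
Let $r_0\in(0,1)$ and $L_1>0$. For every large $S$ there are $C,\psi_0>0$ such that, for each $\xi_*\in[-4,-1]$, there is a function $\Psi\ge0$ on $(-\infty,0]\times[0,S]$ with the following properties. It is supported in $\{|\xi|\le C\}$, $\|\Psi\|_{C^2}\le C$, and
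$$
\Psi_s-\mathcal A\Psi\le-\Psi,\qquad|\Psi_\xi|\big(|\Psi_\xi|+|\Psi_s|+|\Psi_{\xi\xi}|\big)\le C\Psi.
$$
Moreover, $\Psi(\cdot,0)\le\mathbf 1_{\{|\xi-\xi_*|\le r_0/2\}}$, and $\Psi(\cdot,S)\ge\psi_0$ in $[-L_1,0]$.
\end{Lemma}

\begin{proof}
Take $\Psi=e^{-js}v_+^3$, where $v=\varrho^2-(\xi-\xi_*)^2$, $\varrho=r_0/2+(p-1)cs/4$, and $j$ is large. Only the differential inequality needs a proof. Where $v>0$,
\begin{gather*}
e^{js}(\Psi_s-\mathcal A\Psi)=-jv^3+3v^2I-6(p-1)Av\,v_\xi^2,\\
I=\tfrac12(p-1)c\varrho+2(p-1)A+2(c+pB)(\xi-\xi_*).
\end{gather*}
Suppose first that $v$ is small, so that $|\xi-\xi_*|\ge\varrho/2$. If $\xi$ is close to $0$, then $I<0$, because $A\to0$ and $c+pB\to-(p-1)c$. Otherwise $Av_\xi^2$ is bounded below, and the third term dominates the second. If $v$ is not small, it is enough to take $j$ large.
\end{proof}

Given $L_0>0$, $\theta_0\in\Sp$ and a large $t_0$, we put
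$$
\zeta(\theta)=L_0\big(|\theta-\theta_0|^2+t_0^{-2}\big)^{1/2}.
$$
Then $|\nabla\zeta|+|D^2\zeta|\le C/t_0$ for $|x|\ge ct_0/2$.

\begin{Lemma}\label{lem:short}
There are a structural constant $K_1$ and a constant $K=K(L_0)\ge3$ with the following property. Given $S$ and $\Psi$ as in Lemma~\ref{lem:bump}, there is $\eps_0>0$, independent of $\xi_*$, such that, if $0\le\eps\le\eps_0$, $0\le q\le\bar q/2$, $\rho\in\R$ and $t_0$ is large, then~\eqref{eq:ansatz} with $s=t-t_0$, $f=1\pm q(s)$ and
$$
q(s)=qe^{-\lambda s}+\frac K{t_0},\qquad X=\rho+cs\pm\zeta\pm K_1\int_0^sq(\cdot)+\xi\mp\eps\Psi(\xi,s)
$$
defines a supersolution (subsolution) in $\{|x|>ct_0/2\}\times(t_0,t_0+S)$.
\end{Lemma}

\begin{proof}
We take $\eps_0$ so that $\eps\|\Psi\|_{C^2}\le1/2$. Then $J=1\mp\eps\Psi_\xi\in[1/2,2]$ and $\nabla J=0$. Expanding $\cM$ in $\eps$ and using~\eqref{eq:PQ}, we obtain
$$
\pm\cM\ge-\eps(\Psi_s-\mathcal A\Psi)-C_S\,\eps^2\Psi+\Big(\frac{K_1}4-C_0\Big)q(s)-\frac{C(A+|B|)}{t_0},
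$$
where $C$ depends only on $L_0$ and structural constants. The first two terms have a nonnegative sum if $\eps_0$ is small. In $[-L,0)$ the function $A+|B|$ is bounded, and the third term absorbs the fourth one and $\mathcal E$. For $\xi\le-L$ the function $(A+|B|)|U'|=\phi+|\phi'|$ is bounded, and the fourth term is absorbed by $\pm\mathcal E\ge\lambda K/t_0$.
\end{proof}

\section{Convergence}

Until the end of Subsection~\ref{ss:proof}, $u$ is a spreading solution with $\operatorname{supp}u_0\subset\{|x|<L_0/2\}$. Constants may now depend on $u$.

\subsection{Logarithmic shift}

\begin{Lemma}\label{lem:reflection}
If $r\ge L_0$ and $r'\ge r+L_0|\theta-\theta'|$, then $u(r'\theta',t)\le u(r\theta,t)$.
\end{Lemma}

\begin{proof}
Let $x=r\theta$ and $x'=r'\theta'\neq x$. Then
$$
r'^2-r^2=(r'-r)r'+(r'-r)r\ge L_0\big(r'-r+r|\theta-\theta'|\big)\ge L_0|x'-x|.
$$
So the half-space of points closer to $x'$ than to $x$ is at distance at least $L_0/2$ from the origin, and $u_0$ vanishes in it. We conclude by comparing $u$ with its reflection in this half-space.
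\end{proof}

\begin{Lemma}\label{lem:rough}
For large $t$ we have $\{u(\cdot,t)>0\}=\{|x|<\eta(\theta,t)\}$, where $\operatorname{Lip}\eta(\cdot,t)\le L_0$ and $|\eta-R|\le C$. Moreover,
\begin{equation}\label{eq:interior}
u\le1+\frac1t\ \text{ in }\R^N,\qquad u\ge1-\frac1t\ \text{ if }|x|\le R(t)-Ct^{2/n}.
\end{equation}
\end{Lemma}

\begin{proof}
The form of the positivity set and the Lipschitz bound follow from spreading and Lemma~\ref{lem:reflection}. Comparison with a solution of $v'=h(v)$ gives $u\le1+Ce^{-\lambda t}$.

We now use Proposition~\ref{prop:barrier} with $g=0$. Choose $t_1$ such that $u(\cdot,t_1)\le1+\bar q$. By (c), $u(\cdot,t_1)\le w^+(\cdot,T)$ if $q_0=\bar q$ and $T$ is large. On the other hand, $w^-(\cdot,T)$ has compact support and maximum less than $1$. Hence it lies below $u(\cdot,t_2)$ for some $t_2$. Thus $u$ lies between time translates of $w^-$ and $w^+$. The remaining assertions follow from (a) and (c), since $\gamma<2$.
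\end{proof}

\subsection{Convergence in shape}\label{ss:shape}

\begin{Proposition}\label{prop:shape}
For all large $t$, $\theta\in\Sp$ and $r\ge0$,
$$
\Big(1-\frac Ct\Big)U\Big(r-\eta(\theta,t)+\frac Ct\Big)\le u(r\theta,t)\le\Big(1+\frac Ct\Big)U\Big(r-\eta(\theta,t)-\frac Ct\Big).
$$
\end{Proposition}

We fix $\theta_0\in\Sp$; no constant will depend on it. We call $(\rho_-,\rho_+,q)$, with $0\le q<1$, a \emph{bracket} at time $t$ if
$$
(1-q)U(r-\rho_-)\le u(r\theta_0,t)\le(1+q)U(r-\rho_+)\qquad\text{for all }r\ge0.
$$
Then $\rho_-\le\eta(\theta_0,t)\le\rho_+$. The \emph{width} of the bracket is $\omega=\rho_+-\rho_-$. All the brackets below have $q\le\bar q/2$ and $\omega\le ct/8$, so that $\rho_-\ge3ct/4$ for large $t$.

Consider a bracket at a large time $t_0$, and the barriers $w^\pm$ of Lemma~\ref{lem:short} with $\rho=\rho_\pm$. For $|x|\le ct_0/2$ and $0\le s\le S$ we have $w^-\le u\le w^+$. This follows from~\eqref{eq:interior}, $K\ge3$ and $1-U(\xi)=o(1/|\xi|)$. For $|x|\ge ct_0/2$, Lemma~\ref{lem:reflection} gives
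$$
u\big((|x|+\zeta)\theta_0,t_0\big)\le u(x,t_0)\le u\big((|x|-\zeta)\theta_0,t_0\big).
$$
The comparison principle therefore yields the following rule.
\begin{itemize}
\item[($*$)] \emph{Suppose that the profile of $w^\pm(\cdot,t_0)$, with $\zeta$ removed, is ordered with $u(\cdot,t_0)$ on the ray $\R_+\theta_0$. Then $\pm(w^\pm-u)\ge0$ in $\R^N\times[t_0,t_0+S]$.}
\end{itemize}
The rule always applies if $\eps=0$. Since $\zeta(\theta_0)=L_0/t_0$, we obtain at each time $t_0+s$, $0\le s\le S$, the \emph{propagated bracket}
\begin{equation}\label{eq:propagated}
\tilde\rho_\pm=\rho_\pm+cs\pm\Big(C_1q+\frac{C(1+s)}{t_0}\Big),\qquad\tilde q=qe^{-\lambda s}+\frac K{t_0}.
\end{equation}
Here $C_1=K_1/\lambda$ is structural.

The next lemma replaces the Harnack inequality. It says that one of the two bounds can be improved on an interval of fixed length.

\begin{Lemma}\label{lem:dichotomy}
There are $r_0,\eps_*\in(0,1)$ with the following property. Consider a bracket at a large time $t_0$, let $\bar\omega=\min\{\omega,1\}$, and assume that $q+1/t_0\le\eps_*\bar\omega$. Then there are $s_1\in[0,1]$ and $\xi_*\in[-4,-1]$ such that, for one of the two signs, the propagated bracket at time $t_0+s_1$ satisfies
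\begin{equation}\label{eq:gain}
\pm\Big(U\big(\xi\pm\tfrac{\bar\omega}3\big)-u\big((\tilde\rho_\pm+\xi)\theta_0,t_0+s_1\big)\Big)\ge0\qquad\text{for }|\xi-\xi_*|\le r_0.
\end{equation}
\end{Lemma}

\begin{proof}
If $\omega\ge1$, we take $s_1=0$ and use that $u$ is nonincreasing along the ray. Let $r_*=\frac12(\tilde\rho_-+\tilde\rho_+)-2$. If $u(r_*\theta_0,t_0)\ge U(-2)$, then~\eqref{eq:gain} holds with the lower sign for $\xi\in[-5/3,-3/2]$. Otherwise it holds with the upper sign for $\xi\in[-5/2,-7/3]$.

Let $\omega<1$. We write $t=t_0+s$ and $x=(\rho_-+cs+\xi)\theta_0+x'$, with $x'\perp\theta_0$. We work in the cylinder
$$
-4\le\xi\le-1/2,\qquad|x'|\le2,\qquad0\le s\le1.
$$
There $\zeta=O(1/t_0)$ and $|x|=x\cdot\theta_0+O(1/t_0)$. The planar wave $\bar u=U(\xi)$ is an exact solution. If $\eps_*$ is small, rule ($*$) shows that in the cylinder $u$ is bounded away from $0$ and $|u-\bar u|\le C\omega$.

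\smallskip\noindent\emph{Step 1. An energy estimate.} Let $z=u^m-\bar u^m$ and $G(\varrho)=(1+\varrho)^{p-2}\varrho$, which is an increasing function. Since $|\nabla\bar u^m|\asymp1$ in the cylinder, the vector
$$
V=|\nabla u^m|^{p-2}\nabla u^m-|\nabla\bar u^m|^{p-2}\nabla\bar u^m
$$
satisfies $|V|\le CG(|\nabla z|)$ and $V\cdot\nabla z\ge C^{-1}G(|\nabla z|)|\nabla z|$.

Let $0\le\varphi\le1$ be a cut-off function supported inside the cylinder, equal to $1$ for $|\xi+2|\le1$, $|x'|\le1$, $|s-1/2|\le1/4$. We test the difference of the equations for $u$ and $\bar u$ with $z\varphi^{p+1}$. For the time derivative we use the identity
$$
(u-\bar u)_t\,z=F_t-\bar u_t\big(z-m\bar u^{m-1}(u-\bar u)\big),\qquad F=\int_{\bar u}^u(v^m-\bar u^m)\,\mathrm dv,
$$
which is justified by the usual averaging in time~\cite{AL}. The function $F$, the last term of the identity, and $(h(u)-h(\bar u))z$ are all $O(\omega^2)$. Hence
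$$
\iint G(|\nabla z|)|\nabla z|\varphi^{p+1}\le C\omega\iint G(|\nabla z|)\varphi^p+C\omega^2.
$$
By distinguishing whether $b\varrho\varphi\ge\omega$ or not, we see that for every $b\in(0,1)$
$$
\omega G(\varrho)\varphi^p\le b\,G(\varrho)\varrho\,\varphi^{p+1}+C_b\,\omega^2.
$$
Therefore $\iint G(|\nabla z|)|\nabla z|\varphi^{p+1}\le C\omega^2$.

\smallskip\noindent\emph{Step 2. A good segment.} By Fubini's theorem there are $s_1$ and $x'$ for which $\xi\mapsto z$ is absolutely continuous in $[-3,-1]$ and $\int_{-3}^{-1}G(|z_\xi|)|z_\xi|\le C\omega^2$. On this segment, for every $j\ge1$,
$$
|z(\xi)-z(-2)|\le j\omega|\xi+2|+\frac{C\omega^2}{G(j\omega)}\le\omega\Big(j|\xi+2|+\frac C{\min\{j,G(j)\}}\Big).
$$
Since $G(j)\to\infty$, the function $z/\omega$ has a modulus of continuity at $\xi=-2$ that is independent of the bracket and of $t_0$. The same is then true of $\big(u^m-U^m(\xi-\omega/2)\big)/\omega$, because $U^m$ is $C^2$ in $[-4,-1]$.

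We look at the sign of this last function at $\xi=-2$, and recall that $|(U^m)'|$ is bounded below in $[-4,-1]$. For a small fixed $r_0\le1/12$, we find that one of the inequalities
$$
u\ge U(\xi-2\omega/5),\qquad u\le U(\xi-3\omega/5)
$$
holds on the whole part $|\xi+2|\le2r_0$ of the segment.

By Lemma~\ref{lem:reflection}, passing from the segment to the ray $x'=0$ costs a shift $C/t_0\le C\eps_*\omega$. So if $\eps_*$ is small, on the ray we have either $u\ge U(\xi-\omega/3)$ for $|\xi+2|\le r_0$, or $u\le U(\xi-2\omega/3)$ for $|\xi+2|\le r_0$. Since $0\le\pm(\tilde\rho_\pm-\rho_\pm-cs_1)\le C\eps_*$, this is~\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
We choose $L_1$ so large that $U(1-L_1)\ge1/2$ and
$$
\mu_1:=\sup_{\xi\le1-L_1}|U'|\le\frac1{128\,C_1}.
$$
We then take $S$ and $\psi_0$ from Lemma~\ref{lem:bump}, with $e^{-\lambda S}\le1/2$. To each bracket we associate the number $\Omega=\omega+16C_1q$.

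We claim that there is $d\in(0,1)$ with the following property. Given a bracket at a large time $t_0$ with $q\le\bar q/4$ and $\Omega\le ct_0/10$, there is a bracket at some time in $[t_0+S,t_0+S+1]$ with $q_{\rm new}\le\bar q/4$ and
\begin{equation}\label{eq:step}
\Omega_{\rm new}\le\Omega-d\min\{\Omega,1\}+C/t_0.
\end{equation}

Applying~\eqref{eq:propagated} once or twice, over a total time between $S$ and $S+1$, increases $\omega$ by at most $4C_1q+C/t_0$. It replaces $q$ by at most $q/2+C/t_0$. Thus
\begin{equation}\label{eq:basic}
\Omega_{\rm new}\le\Omega-4C_1q+C/t_0.
\end{equation}
This proves the claim if $q+1/t_0>\eps_*\bar\omega$.

In the opposite case we move to the time $t_0+s_1$ of Lemma~\ref{lem:dichotomy}. From there we use ($*$) with $\eps=\eps_0\bar\omega$ for the sign in~\eqref{eq:gain}, and with $\eps=0$ for the other sign. We may assume that $\eps_0\le\min\{1/3,r_0/2\}$.

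Let us check the initial ordering. At the point $r=\tilde\rho_\pm+\xi\mp\eps\Psi(\xi,0)$ the profile equals $(1\pm q(0))U(\xi)$. If $\Psi(\xi,0)=0$, the ordering is given by the bracket. If not, $|r-\tilde\rho_\pm-\xi_*|\le r_0$ and $\eps\Psi\le\bar\omega/3$, so the ordering is given by~\eqref{eq:gain}.

After a time $S$ the barrier on the ray is $(1\pm q(S))U(\xi)$. Here $r=\hat\rho\mp\eps\Psi(\xi,S)+\xi$, and $\hat\rho$ is the position that we would have obtained with $\eps=0$. Let $\eps'=\eps\psi_0$. If $\xi\ge-L_1$, then $\eps\Psi\ge\eps'$. If $\xi\le-L_1$, then $\Psi\ge0$ and $|U(\xi\pm\eps')-U(\xi)|\le\mu_1\eps'$. In both cases
$$
\pm U(\xi)\le\pm(1\pm2\mu_1\eps')\,U(r-\hat\rho\pm\eps').
$$
So, compared with~\eqref{eq:basic}, the width decreases by $\eps'$ and $q$ increases by at most $4\mu_1\eps'$. By the choice of $L_1$, this lowers $\Omega_{\rm new}$ by at least $\eps'/2=\eps_0\psi_0\bar\omega/2$. This gives~\eqref{eq:step}. Moreover, $q_{\rm new}\le\bar q/4$ if $\eps_0$ is small. The claim is proved.

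Now let $t$ be large. By Lemma~\ref{lem:rough}, and since $1-U(\xi)=o(1/|\xi|)$, there is a bracket at time $t/2$ with $q=O(1/t)$ and $\omega=o(t)$. We apply~\eqref{eq:step} repeatedly until we reach a time in $[t-S-1,t]$. The number of steps is comparable to $t$. After $o(t)$ steps we have $\Omega\le1$, and after $O(\log t)$ more steps $\Omega\le C/t$ from then on. Finally, at most two applications of~\eqref{eq:propagated} give a bracket at time $t$ with $\omega+q\le C/t$. Since $\rho_-\le\eta(\theta_0,t)\le\rho_+$, the result follows.
\end{proof}

\subsection{Convergence of the shift}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rough}, $\Sigma(t)=\eta(\cdot,t)-R(t)$ is bounded and Lipschitz, uniformly for large $t$. We apply Proposition~\ref{prop:barrier} with $g=\Sigma(T)\pm C/T$ and $q_0=C/T$. By property (b) and Proposition~\ref{prop:shape}, $w^-\le u\le w^+$ at time $T$, and hence at all later times. Property (a) now gives~\eqref{eq:key}.

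For large $j$ we define $T_j\asymp2^j$ by $\tau(T_j)=2^{-j}$, and we put
$$
g_j=\Hh_{2^{-j-1}}\Sigma(T_j),\qquad e_j=\Sigma(T_{j+1})-g_j,\qquad s_j=\Hh_{2^{-j-1}}g_j.
$$
By~\eqref{eq:key}, $\|e_j\|_\infty\le C2^{-j}$. By the semigroup property,
$$
s_{j+1}-s_j=\Hh_{2^{-j-1}}e_j,\qquad g_{j+1}=\Hh_{2^{-j-2}}(g_j+e_j).
$$
The first identity, \eqref{eq:heat} and interpolation give
$$
\|s_{j+1}-s_j\|_{C^{1,\beta}}\le C2^{-j(1-\beta)/2}.
$$
Thus $s_j$ converges in $C^{1,\beta}(\Sp)$, for every $\beta<1$, to a function $s^\infty$, and $\|s^\infty-s_j\|_\infty\le C2^{-j}$.

The second identity gives $\|\Delta_\Sp g_{j+1}\|_\infty\le\|\Delta_\Sp g_j\|_\infty+C$. Hence $\|\Delta_\Sp g_j\|_\infty\le Cj$, and $\|\Hh_\vartheta g_j-g_j\|_\infty\le Cj\vartheta$. For $t\in[T_{j+1},T_{j+2}]$ we have, by~\eqref{eq:key},
$$
\Sigma(t)=\Hh_{2^{-j-1}-\tau(t)}g_j+O(2^{-j}),\qquad s^\infty=\Hh_{2^{-j-1}}g_j+O(2^{-j}).
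$$
Therefore $\|\Sigma(t)-s^\infty\|_\infty\le Cj2^{-j}\le C(\log t)/t$. This proves (i). Part (ii) follows from (i) and Proposition~\ref{prop:shape}.

Letting $t\to\infty$ in~\eqref{eq:key}, we get $s^\infty=\Hh_{\tau(T)}\Sigma(T)+O(1/T)$. Since the heat semigroup preserves the mean, this proves (iii).
\end{proof}

\subsection{The set of limit shifts}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By density we may assume that $g$ is Lipschitz. Let $w^\pm$ be given by Proposition~\ref{prop:barrier} with $q_0=0$, and take $u_0=w^-(\cdot,T)$. By (b) and comparison,
$$
w^-(\cdot,t+T)\le u(\cdot,t)\le w^+(\cdot,t+T).
$$
So $u$ spreads, by (c). Since $R(t+T)-R(t)\to cT$ as $t\to\infty$, property (a) gives
$$
\|s^\infty-cT-\Hh_{\tau(T)}g\|_\infty\le C/T,
$$
with $C$ independent of $T$. We finish by taking $T$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balls}]
By Theorem~\ref{thm:dense} there is a solution such that $s_e(\theta):=\frac12\big(s^\infty(\theta)+s^\infty(-\theta)\big)$ has oscillation larger than $M$. By Theorem~\ref{thm:main}, the set $\{u(\cdot,t)>l\}$ lies between the two sets $\{|x|<\varrho(t)+s^\infty(\theta)\pm o(1)\}$, for some $\varrho(t)\to\infty$. Its diameter is then at least $2\varrho+2\max s_e-o(1)$. Its width in a direction where $s_e$ is minimal is at most $2\varrho+2\min s_e+o(1)$, by the continuity of $s^\infty$. These two quantities bound the diameter of $B_2$ from below and that of $B_1$ from above, respectively.
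\end{proof}

\end{document}
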